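\documentclass[11pt]{article}

\advance\textwidth 24mm  \advance\oddsidemargin -12mm
\advance\textheight 25mm \advance\topmargin -15mm

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\l{\lambda}

\begin{document}

\title{On the Lagrangian structure of discrete\\ zero curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flip invariance of the action is known for the scalar quad-equations of
the ABS list and for several multi-component systems whose Lagrangians
were found individually. We prove it for every lattice system with a zero
curvature representation by rational or elliptic matrices with fixed
singularities, of any size and degree. The Lagrangian 2-form is given by
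one explicit formula in terms of the zeros of minors of the Lax matrices.
In the rational case, its Euler--Lagrange equations are generically
equivalent to the zero curvature equation. The closure relation follows
from a relation on a single tetrahedron, which in turn reduces to
Pl\"ucker identities.
\end{abstract}

\section{Introduction}

The subject of this paper is the variational structure of
two-dimensional lattice systems that have a zero curvature representation
with a spectral parameter. Lobb and Nijhoff \cite{LN} proposed to regard
the Lagrangian of an integrable lattice system as a discrete 2-form on
$\Z^m$ and to require that it be closed on solutions. The action of a
quad-surface is then invariant under flips. Bobenko and Suris \cite{BS10}
proved this for the whole ABS list \cite{ABS} of scalar quad-equations,
starting from a relation between the Lagrangians on one quadrilateral.

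Their theorem has since been extended to a universal form of the ABS
equations \cite{XNL}, to asymmetric quad-equations \cite{BollS}, and to
all solutions of the corner equations \cite{BPS}. Richardson and Vermeeren
\cite{RV1} showed that closure depends on the choice of branches of the
Lagrangian, and controlled this choice by integer fields. All this work
relies on three-leg forms, which multi-component systems in general do not
have; see the discussion in \cite{RV2}. Closed 2-forms for such systems
have been found one family at a time, notably for the lattice
Gel'fand--Dikii and Boussinesq equations \cite{LNGD,NZ} and for the
equation of \cite{ALN}. Lagrangians of certain refactorization maps appear
in \cite{MV,Dzh}. For differential equations there are 2-forms attached to
rational Lax pairs \cite{SNC} and to the Landau--Lifshitz hierarchy
\cite{NZZ}. We know of no general construction on the lattice.

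Here we show that the zero curvature representation alone suffices. To
$N\times N$ Lax matrices, rational or elliptic in the spectral parameter,
we attach an explicit discrete 2-form. Solutions are critical points of
its action on every quad-surface (Theorem~\ref{th:var}), and the action is
flip invariant (Theorem~\ref{th:flip}). In the rational case every generic
solution of the Euler--Lagrange equations comes from a solution of the
zero curvature equation (Theorem~\ref{th:conv}). There is no restriction
on $N$, on the degrees, or on the type of the singularities. The result
covers the ABS list, the matrix cross-ratio equation, and the Yang--Baxter
maps defined by matrix polynomials and matrix theta functions.

Three qualifications should be made. First, our fields are zeros of minors
and live on edges and faces. For the ABS equations, the 2-form is thus
written in other variables than that of \cite{BS10}. Second, a rational
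Lax pair must be normalized at one point, which may require the
introduction of potentials. Third, in the elliptic case we prove the
converse statement only for a single square.

The ingredients have their own history. The zeros of minors are separated
variables in the sense of Sklyanin \cite{Skl}, see also \cite{GKLO}. The
mixed minors of flags, the $K_2$-valued cocycle built from them, and the
factorization in Lemma~\ref{lem:snake} are due to Goncharov \cite{Gon} and
to Fock and Goncharov \cite{FG}. The rhombus ratios in that lemma are
studied in \cite{GS}. The pairing $R$ of Section~\ref{sect:L} is a
holomorphic form of the regulator on $K_2$ of a curve, cf.\ \cite{Bloch}.
Reading Bethe equations as a divisibility condition is familiar from
\cite{MuV}, and the analogous link between quiver mutations and dualities
of two-dimensional gauge theories appears in \cite{BPZ,YY}. Our
contribution is to obtain from these a variational principle with a
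closure relation for arbitrary lattice Lax pairs. We include proofs of
all the facts about flags and about $R$ that we use.

The material is arranged as follows. Section~\ref{sect:zc} specifies the
class of systems. Section~\ref{sect:minors} introduces the minors, which
take over the role of the three-leg forms. The Lagrangian is defined in
Section~\ref{sect:L}. Section~\ref{sect:tetra} contains the relation on
one tetrahedron, and Section~\ref{sect:flip} deduces flip invariance.
Section~\ref{sect:conv} is devoted to the converse. The Appendix shows
that the one-quad relation of \cite{BS10} for Q4 is a special case of our
Lemma~\ref{lem:St}.

\section{Lattice systems with a zero curvature representation}
\label{sect:zc}

Let $\Gamma\subset\C$ be either $\{0\}$ (the {\em rational case}) or a
lattice of rank two (the {\em elliptic case}), and put $\cC=\C/\Gamma$.
Let $K$ be the field of rational, resp.\ $\Gamma$-elliptic, functions of
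$\l$. Let $\sigma(\l)$ be $\l$, resp.\ the Weierstrass function. We fix a
finite non-empty set $P\subset\cC$, which encodes the lattice parameters.

We work in a finite $m$-dimensional box in $\Z^m$, $m\ge2$, containing the
origin. The neighbors of a vertex $n$ are denoted by $n_i=n+e_i$,
$n_{ij}=n+e_i+e_j$. A {\em solution} is an assignment of matrices
$L_i(n)\in GL_N(K)$, $N\ge 2$, to the edges $(n,n_i)$ such that
\begin{equation}\label{zc}
L_j(n_i)L_i(n)=L_i(n_j)L_j(n),
\end{equation}
and such that the following two conditions hold.
\begin{itemize}
\item {\em Fixed singularities}: $L_i(n)$ is holomorphic and invertible on
$\cC\setminus P$.
\item {\em Normalization}: in the rational case, $L_i(n)=I$ at
$\l=\infty$.
\end{itemize}
Every solution has a wave function, defined by $\Psi(0)=I$ and
$\Psi(n_i)=L_i(n)\Psi(n)$.

The normalization can always be achieved. Choose a point $\l_0$ where all
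the matrices are regular and invertible, replace $L_i(n)$ by
$\Psi(n_i;\l_0)^{-1}L_i(n)\Psi(n;\l_0)$, and send $\l_0$ to infinity by a
M\"obius transformation. Trigonometric Lax matrices are rational in an
exponential, so they are included as well. It is also enough to have
(\ref{zc}) up to scalar factors independent of $\l$. These factors form a
2-cocycle on the box, and hence can be removed by rescaling the matrices.

The class contains, among others, the following systems.
\begin{itemize}
\item The ABS equations. Here $L_i(n)$ is the matrix of the M\"obius map
$v\mapsto y$ defined by $Q(x,x_i,y,v;\alpha_i,\l)=0$ \cite{ABS}. It is
elliptic for Q4, and rational or trigonometric otherwise. Its determinant
is $\pm k(\alpha_i,\l)h(x,x_i;\alpha_i)$, where $h$ is the edge
biquadratic, assumed non-zero. Three-dimensional consistency gives
(\ref{zc}) up to a scalar factor, and comparing determinants shows that
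this factor does not depend on $\l$.
\item The cross-ratio equation for $r\times r$ matrices \cite{BSnc}, with
$N=2r$.
\item Refactorization of matrix polynomials with prescribed determinants,
including the interaction of matrix solitons \cite{GV}.
\item Refactorization of matrix theta functions with prescribed zeros of
the determinants \cite{Od}. These matrices become elliptic after division
by a scalar theta function and passage to a sublattice of periods. For
$N=2$ they include the Lax matrices of Sklyanin's type used for lattice
Landau--Lifshitz models.
\end{itemize}

\section{Frames and their minors}\label{sect:minors}

Choose constant matrices $G(n)\in GL_N(\C)$. To a solution we associate
the {\em frames} $A(n)=\Psi(n)^{-1}G(n)$, so that
\begin{equation}\label{LfromA}
L_i(n)=G(n_i)A(n_i)^{-1}A(n)G(n)^{-1}.
\end{equation}
For a frame $A$ with columns $A_1,\dots,A_N$ we write
$A^a=A_1\wedge\dots\wedge A_a$.

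Cut each elementary square along its diagonal $(n,n_{ij})$ into the
ordered {\em triangles} $(n,n_i,n_{ij})$ and $(n,n_j,n_{ij})$. Let $A,B,C$
be the frames at the vertices $n,n_i,n_{ij}$. Their {\em mixed minors} are
\begin{equation}\label{tau}
\tau_{abc}=\det(A_1,\dots,A_a,B_1,\dots,B_b,C_1,\dots,C_c),\qquad a+b+c=N.
\end{equation}
We assign $\tau_{abc}$ to the {\em node} $v=(an+bn_i+cn_{ij})/N$ and also
denote it by $\tau_v$. A node on a side of a triangle receives the same
function from all triangles containing that side. Mixed minors of two or
four frames are defined in the same way.

The minors (\ref{tau}) are local. Up to the common factor $\det\Psi(n)$,
whose zeros and poles lie in $P$, they are the mixed minors of $G(n)$,
$L_i(n)^{-1}G(n_i)$ and $(L_j(n_i)L_i(n))^{-1}G(n_{ij})$.

Let $\cK$ be the multiplicative group $K^*$ in the elliptic case. In the
rational case, let it be the group of functions that are finite and
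non-zero at $\infty$. We call a solution {\em generic} (for the given
matrices $G(n)$) if it has the following properties.
\begin{itemize}
\item[(G1)] All mixed minors of the frames at up to four distinct vertices
belong to $\cK$.
\item[(G2)] The zeros of the $\tau_v$ in $\cC\setminus P$ are simple, and
different nodes have no such zero in common. We call these zeros
{\em moving}.
\item[(G3)] Let $A,B,C$ be the frames of a triangle, in any order, and let
$b+c<N$. Express the space spanned by $B_1,\dots,B_b,C_1,\dots,C_c$ in the
basis $A$. Then its limit at any point of $P$ is transversal to the span
of the first $N-b-c$ coordinate vectors.
\end{itemize}
This is no restriction on the solution.

\begin{lemma}\label{lem:gen}
Every solution is generic for a Zariski open dense set of choices of the
matrices $G(n)$.
\end{lemma}
\noindent{\bf Proof.} Fix $\l\notin P$, allowing $\l=\infty$ in the
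rational case. The entries of the $A(n;\l)$ arise from those of the $G(n)$
by an invertible linear substitution. Minors built from different sets of
columns are therefore non-proportional irreducible polynomials in
$G=(G(n))$. This gives (G1).

In the space of pairs $(G,\l)$ with $\l\notin P$, the common zeros of two
minors have codimension at least two. So do the points where a minor
vanishes together with its gradient in $G$. The projections of these sets
miss a generic $G$. On the remaining, smooth, part of the hypersurface
$\tau_v=0$, multiple zeros are critical points of the projection to $G$.
Sard's theorem gives (G2).

If $A=A(n)$, the space in (G3) is the image under $G(n)^{-1}$ of a space
that does not depend on $G(n)$. The latter has a limit at each point of
$P$, because the Grassmannian is projective. A generic $G(n)$ puts these
finitely many limits in transversal position. Finally, all three
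conditions are constructible in $G$. $\Box$

\medskip
At a zero of one minor, the neighboring minors are related.

\begin{lemma}\label{lem:hex}
Let $A,B,C$ be complex $N\times N$ matrices.

{\rm(a)} If $a,b,c>0$ and $\tau_{abc}=0$, then
\begin{equation}\label{hex}
\tau_{a+1,b-1,c}\,\tau_{a,b+1,c-1}\,\tau_{a-1,b,c+1}
+\tau_{a+1,b,c-1}\,\tau_{a-1,b+1,c}\,\tau_{a,b-1,c+1}=0.
\end{equation}

{\rm(b)} If $a,b>0$, $\tau_{ab0}=0$ and $A^a\wedge B^{b-1}\neq0$, then
there is a number $\mu$ with
\begin{equation}\label{mu}
A^{a-1}\wedge B^b=\mu\,A^a\wedge B^{b-1}.
\end{equation}
\end{lemma}
\noindent{\bf Proof.} (a) Since $\tau_{abc}$ is irreducible, it suffices
to consider a generic point of its zero set. Pass to the quotient by the
first $a-1$, $b-1$, $c-1$ columns of $A$, $B$, $C$. The necessary
reordering of columns multiplies both monomials by the same sign, so we
may assume $N=3$, $a=b=c=1$. Write $C_1=\xi A_1+\eta B_1$ and
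$D=\det(A_1,B_1,C_2)$. Then
\[
\tau_{201}=\eta\tau_{210},\qquad \tau_{021}=\xi\tau_{120},\qquad
\tau_{102}=\eta D,\qquad \tau_{012}=-\xi D,
\]
and (\ref{hex}) follows.

(b) The vector $B_b$ is a linear combination of
$A_1,\dots,A_a,B_1,\dots,B_{b-1}$. $\Box$

\medskip
Let $p$ be a moving zero of a node on a side, and let $A,B$ be the frames
at the lower and upper end of this side. We define the {\em momentum}
$\mu_p$ by (\ref{mu}) at $\l=p$. It depends on this side only. Multiply
(\ref{mu}) by the first column of the third frame of a triangle. For the
sides $AB$, $BC$, $AC$ of the triangle, respectively, this gives
\begin{equation}\label{mu3}
\mu_p=\frac{\tau_{a-1,b,1}}{\tau_{a,b-1,1}}(p),\qquad
\mu_p=\frac{\tau_{1,b-1,c}}{\tau_{1,b,c-1}}(p),\qquad
\mu_p=-\frac{\tau_{a-1,1,c}}{\tau_{a,1,c-1}}(p).
\end{equation}
In particular, $\mu_p\neq0$ by (G2).

\section{Lagrangian structure}\label{sect:L}

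A {\em $\sigma$-product} is a finite product
\[
f(\l)=\kappa\prod_{x\in\C}\sigma(\l-x)^{\nu_x},\qquad
\kappa\neq0,\quad \nu_x\in\Z,\quad \sum_x\nu_x=0.
\]
We put $s(f)=\sum\nu_xx$. In the elliptic case we call $f$ {\em balanced}
if $s(f)=0$. In the rational case all $\sigma$-products count as balanced.
The balanced $\sigma$-products represent exactly the elements of $\cK$.

Let
\[
F(z)=\int_0^z\log\sigma(t)\,dt,
\]
so that $F(z)=z\log z-z$ in the rational case. This function is defined
up to adding $2\pi i(kz+\gamma)$ with $k\in\Z$, $\gamma\in\Gamma$, and it
has finite limits at the points of $\Gamma$. Given a second
$\sigma$-product $g=\kappa'\prod\sigma(\l-y)^{\nu'_y}$, we set
\begin{equation}\label{R}
R(f,g)=\sum_{x,y}\nu_x\nu'_y\,F(x-y)+s(f)\log\kappa'-s(g)\log\kappa .
\end{equation}
If $x$ is not congruent to any $y$, resp.\ $y$ is not congruent to any
$x$, then
\begin{equation}\label{dR}
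\frac{\partial R}{\partial x}\equiv\nu_x\log g(x),\qquad
\frac{\partial R}{\partial y}\equiv-\nu'_y\log f(y)\pmod{2\pi i}.
\end{equation}
In the second formula we used that $\sigma$ is odd and $\sum\nu_x=0$.
Finally, put
\[
w(f,g,h)=R(f,g)+R(g,h)+R(h,f).
\]

Write the minors of a generic solution as balanced $\sigma$-products,
\begin{equation}\label{fields}
\tau_v(\l)=\kappa_v\,\varphi_v(\l)\prod_{k=1}^{d_v}\sigma(\l-p_{v,k}).
\end{equation}
Here the $p_{v,k}$ are the moving zeros, and $\varphi_v$ is a product of
factors $\sigma(\l-q)^{\pm1}$ with $q\in\C$ lying over $P$. In the
rational case $\kappa_v$ is a mixed minor of the $G(n)$, so it does not
depend on the solution. The {\em type} of the solution consists of all
$\varphi_v$ and $d_v$, together with the $\kappa_v$ in the rational case.
It is locally constant in any family of generic solutions along which the
orders of the minors at the points of $P$ do not change.

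We now fix the type and take as {\em independent fields} all the numbers
$p_{v,k}$ and, in the elliptic case, the $\log\kappa_v$. No relation
between them is imposed. The Lagrangian of a triangle $T$ is
\begin{equation}\label{LT}
\cL_T=\sum_{a+b+c=N-2}
w\big(\tau_{a,b+1,c+1},\,\tau_{a+1,b,c+1},\,\tau_{a+1,b+1,c}\big)
\;+\;\pi i\sum_{\substack{a+b+c=N\\ a,c>0}}\ \sum_k p_{abc,k}.
\end{equation}
The Lagrangian 2-form and the action of an oriented quad-surface $\Sigma$
are
\begin{equation}\label{Lij}
\cL_{ij}(n)=\cL_{(n,n_i,n_{ij})}-\cL_{(n,n_j,n_{ij})}=-\cL_{ji}(n),
\qquad S_\Sigma=\sum_{\Sigma}\cL_{ij}(n).
\end{equation}
For example, if $N=2$, there is one function on each edge and one on the
diagonal. Labelling these by their endpoints, we have
\[
\cL_{ij}=w(\tau_{i,ij},\tau_{0,ij},\tau_{0,i})
        -w(\tau_{j,ij},\tau_{0,ij},\tau_{0,j}).
\]

Let $M\subset\C$ be the countable group generated by the numbers $\pi iq$
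with $q\in\C$ over $P$. It contains $\pi i\Gamma$. A {\em branch} of
$\cL_{ij}(n)$ is obtained by choosing determinations of $F$ and $\log$,
and then adding integer multiples of the $2\pi i\,p_{v,k}$ and a constant
from $M$. These integers play the same role as the integer fields of
\cite{RV1}.

\begin{theorem}\label{th:var}
Consider a generic solution. Choose a value of $\log\mu_p$ for each moving
zero on an edge $(n,n_i)$, and put
$\theta_i(n)=\sum_p\log\mu_p\,\delta p$, the sum being taken over the
moving zeros on this edge. Then the branches can be chosen so that, at
this solution and for arbitrary variations of the fields,
\begin{equation}\label{var}
\delta\cL_{ij}(n)=\theta_i(n)+\theta_j(n_i)-\theta_i(n_j)-\theta_j(n).
\end{equation}
Consequently, for every quad-surface $\Sigma$, the solution is a critical
point of $S_\Sigma$ with respect to all fields not on $\partial\Sigma$.
\end{theorem}
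\noindent{\bf Proof.} In the elliptic case,
$\partial\cL_T/\partial\log\kappa_v$ is a sum of terms $\pm s(\tau_{v'})$,
and these vanish on a solution.

Let $p$ be a moving zero of $\tau_{abc}$. This minor occurs in at most
three terms of the first sum in (\ref{LT}), at most once in each position.
By (\ref{dR}),
\begin{equation}\label{dLT}
\exp\frac{\partial\cL_T}{\partial p}=\pm\,
\frac{\tau_{a+1,b-1,c}}{\tau_{a+1,b,c-1}}\cdot
\frac{\tau_{a,b+1,c-1}}{\tau_{a-1,b+1,c}}\cdot
\frac{\tau_{a-1,b,c+1}}{\tau_{a,b-1,c+1}}\;\bigg|_{\l=p}.
\end{equation}
Fractions containing a negative index are omitted, and the sign is
negative exactly when $a,c>0$.

For an interior node of $T$, the right-hand side equals $1$ by
(\ref{hex}). By (\ref{mu3}), it equals $\mu_p$ on the sides $AB$ and $BC$,
and $\mu_p^{-1}$ on the side $AC$. The side $AC$ is the diagonal in both
triangles of the square, so its contributions to (\ref{Lij}) cancel. Thus
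the coefficients of each $\delta p$ on the two sides of (\ref{var}) agree
modulo $2\pi i$, and a choice of branch makes them equal.

In $\delta S_\Sigma$, the terms $\theta$ cancel on all interior edges.
$\Box$

\section{Fundamental property of Lagrangians on a single tetrahedron}
\label{sect:tetra}

We need an equivalence relation that keeps track of branches. Let $S$ be
an integer combination of expressions (\ref{R}). For $z\in\cC$, let
$\partial_zS$ be its derivative under a simultaneous translation of all
points $x,y$ lying over $z$, with the constants $\kappa$ kept fixed. Terms
$F(x-y)$ with congruent $x,y$ do not change under such translations, so
$\partial_zS$ is finite.

We write $S\simeq0$ if there is a finite sum $\ell=\pi i\sum_{x\in\C}k_xx$
with $k_x\in\Z$ such that
\begin{equation}\label{simeq}
S=\ell\qquad\text{and}\qquad
\partial_zS=\partial_z\ell=\pi i\sum_{x\text{ over }z}k_x
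\quad\text{for all }z\in\cC.
\end{equation}
This property does not depend on the determinations of $F$ and $\log$.
It is not affected by adding sums of the same form as $\ell$, in
particular elements of $\pi i\Gamma$.

\begin{lemma}\label{lem:St}
Let all $\sigma$-products be balanced.

{\rm(a)} Modulo $\simeq$, the expression $R(f,g)$ depends only on the
functions $f,g\in\cK$. It is bimultiplicative and skew-symmetric, and
$R(f,f)\simeq R(f,-1)\simeq0$.

{\rm(b)} If $f$ and $1-f$ belong to $\cK$, then $R(f,1-f)\simeq0$.
\end{lemma}
\noindent{\bf Proof.} (a) For $\sigma$-products, bimultiplicativity is
evident, and $R(f,-1)=\pi i\,s(f)$. Since $\sigma$ is odd,
$F(z)+F(-z)$ equals $\pi iz$ up to the ambiguity of $F$. This gives
$R(f,g)+R(g,f)\simeq0$ and $R(f,f)\simeq0$.

It remains to show that $R(f,g)\simeq0$ if $f$ represents the constant
$1$. Only the elliptic case needs a proof. The exponents $\nu_x$ in each
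congruence class add up to zero, so $s(f)$ stays zero under translations.
Recall that
$\sigma(z+\gamma)=\pm e^{\eta(\gamma)(z+\gamma/2)}\sigma(z)$, where
$\eta$ is additive on $\Gamma$. We may therefore take
$F(z+\gamma)-F(z)$ to be a fixed quadratic polynomial with leading
coefficient $\eta(\gamma)/2$. With this choice,
\[
\sum_x\nu_xF(x-y)-y\log\kappa
\]
is a polynomial in $y$ of degree at most two, and the coefficient of $y^2$
is $\eta(s(f))/2=0$. Write it as $uy+u_0$, where $u,u_0$ depend smoothly
on the translations. Then $R(f,g)=u\,s(g)$. Before translation we have
$s(g)=0$, and $-u$ is a logarithm of $f(y)=1$. Hence $R(f,g)$ has the same
value and the same derivatives as an integer multiple of $2\pi i\,s(g)$.

(b) We may assume that $f$ is not constant. Write
\[
f=\kappa\prod_{k=1}^d\frac{\sigma(\l-x_k)}{\sigma(\l-u_k)},
\]
where no zero is congruent to a pole and congruent poles are taken equal.
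Let $t$ run from $0$ to $1$ along a path that begins with a straight
segment. We require its interior to avoid $0$, the reciprocals of the
critical values of $f$ and, in the rational case, the point $1/\kappa$.
Then
\[
1-tf=\kappa'(t)\prod_{k=1}^d\frac{\sigma(\l-y_k(t))}{\sigma(\l-u_k)},
\qquad y_k(0)=u_k,\quad\kappa'(0)=1,
\]
where $y_k$ and $\kappa'$ are continuous along the path and smooth in its
interior. This product is balanced by Abel's theorem and continuity.
Moreover, $y_k-u_k=O(|t|^{1/d})$ as $t\to0$. For $R_t=R(tf,1-tf)$ we have
\begin{align*}
R_t={}&\sum_{j,k}\big[F(x_j-y_k)-F(x_j-u_k)\big]
      -\sum_{j,k}\big[F(u_j-y_k)-F(u_j-u_k)\big]\\
     &+s(f)\log\kappa'-\log(t\kappa)\sum_k(y_k-u_k).
\end{align*}
Choose the determinations so that $\log\kappa'$ and all the brackets tend
to zero as $t\to0$, with the same local determination of $F$ in both terms
of a bracket. Continue them along the path. Then $R_t\to0$ as $t\to0$.

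By (\ref{dR}), the derivatives $\partial_zR_t$ at the zeros of $f$ and at
the $y_k$ are logarithms of $1$. At a pole of order $r$, the same
computation gives a logarithm of $\pm\lim\big(tf/(1-tf)\big)^r=\pm1$.
So each of these derivatives is a constant $\pi ik_z$ with $k_z\in\Z$. Let
$\ell_t=\pi i\sum k_zz$, where $z$ runs over representatives of the zeros
of $f$, the distinct $u_k$, and the $y_k$. Then
\[
\frac{d}{dt}(R_t-\ell_t)=s(f)\,\frac{\dot\kappa'}{\kappa'}
-\frac{s(1-tf)}{t}=0.
\]
Indeed, in the elliptic case both terms vanish. In the rational case,
expansion at $\infty$ gives $\kappa'=1-t\kappa$ and
$\kappa's(1-tf)=-t\kappa\,s(f)$, so the two terms cancel.

Now translate either a zero of $f$, or a pole together with all the $y_k$
that tend to it. The corresponding derivative of each bracket, and of the
last two terms of $R_t$, tends to zero as $t\to0$. Hence $k_z=0$ for the
zeros of $f$, and the $k_z$ belonging to a pole and to its $y_k$ add up to
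zero. It follows that $\ell_t\to0$, so that $R_t=\ell_t$ for all $t$. At
$t=1$ this is (\ref{simeq}). $\Box$

\medskip
For three frames whose mixed minors lie in $\cK$, let $W(A,B,C)$ denote
the first sum in (\ref{LT}). By Lemma~\ref{lem:St}(a) it is well defined
modulo $\simeq$, and $\cL_T\simeq W(A,B,C)$ on solutions.

\begin{theorem}\label{th:tetra}
If all mixed minors of four frames $A,B,C,D$ belong to $\cK$, then
\begin{equation}\label{tetra}
W(B,C,D)-W(A,C,D)+W(A,B,D)-W(A,B,C)\simeq0.
\end{equation}
\end{theorem}
\noindent{\bf Proof.} The combinatorial part of the argument follows
\cite{Gon}. Number the frames by $0,1,2,3$. The mixed minors $\tau_\alpha$
are indexed by $\alpha\in\Z_{\ge0}^4$ with $|\alpha|=N$. Denote the unit
vectors of $\Z^4$ by $\epsilon_0,\dots,\epsilon_3$.

For $|\beta|=N-2$, put $[jk]=\tau_{\beta+\epsilon_j+\epsilon_k}$ and
\[
w_i(\beta)=w\big([kl],[jl],[jk]\big),\qquad
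\{i,j,k,l\}=\{0,1,2,3\},\quad j<k<l.
\]
The left-hand side of (\ref{tetra}) is the sum of $(-1)^iw_i(\beta)$ over
the pairs $(i,\beta)$ with $\beta_i=0$.

The remaining pairs contribute nothing. Indeed, they have the form
$(i,\gamma+\epsilon_i)$ with $|\gamma|=N-3$. Fix $\gamma$, and let $f_j$
be the minor with index
$\gamma+\epsilon_0+\epsilon_1+\epsilon_2+\epsilon_3-\epsilon_j$. Then
$w_i(\gamma+\epsilon_i)=w(f_j,f_k,f_l)$. In the alternating sum over $i$,
each $R(f_j,f_k)$ occurs twice with opposite signs, modulo $\simeq$.

It is therefore enough to show that $\sum_i(-1)^iw_i(\beta)\simeq0$ for
each $\beta$. Expanding by bimultiplicativity and skew-symmetry, one finds
\begin{align*}
&w([23],[13],[12])-w([23],[03],[02])+w([13],[03],[01])-w([12],[02],[01])\\
&\qquad\simeq w\big([01][23],\,[02][13],\,[03][12]\big).
\end{align*}
Up to signs, the $[jk]$ are the $2\times2$ minors of four vectors in the
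quotient of $K^N$ by the $N-2$ columns specified by $\beta$. By the
Pl\"ucker identity, the three products $g_1,g_2,g_3$ on the right satisfy
$\pm g_1\pm g_2\pm g_3=0$. With a suitable $f=\pm g_2/g_1$,
Lemma~\ref{lem:St} gives
\[
w(g_1,g_2,g_3)\simeq R(g_2/g_1,\,g_3/g_1)\simeq R(f,1-f)\simeq0.
\qquad\Box
\]

\section{Flip invariance of the action functional}\label{sect:flip}

Let $\Delta_i$ be the difference operator,
$\Delta_if(n)=f(n_i)-f(n)$.

\begin{theorem}\label{th:flip}
For a generic solution of (\ref{zc}), the branches in
Theorem~\ref{th:var} can be chosen so that on every elementary cube
\begin{equation}\label{closure}
\Delta_i\cL_{jk}+\Delta_j\cL_{ki}+\Delta_k\cL_{ij}=0.
\end{equation}
Thus the action of the solution is invariant under flips of the
quad-surface. Relations (\ref{var}) and (\ref{closure}) persist, with the
same branches continued analytically, under every continuous deformation
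through generic solutions of the same type.
\end{theorem}
\noindent{\bf Proof.} Take the branches of Theorem~\ref{th:var}, with no
constants from $M$ added, and let $d\cL$ denote the left-hand side of
(\ref{closure}). Cut the cube into the six ordered tetrahedra
$(n,n_{i'},n_{i'j'},n_{ijk})$, where $(i',j',k')$ is a permutation of
$(i,j,k)$. Apply Theorem~\ref{th:tetra} to each of them, which is possible
by (G1), and add the results with the signs of the permutations.

Each triangle containing the main diagonal of the cube occurs twice with
opposite signs. The other twelve triangles cover the surface of the cube,
with the signs prescribed by (\ref{Lij}) and (\ref{closure}). Hence
$d\cL\simeq0$. Let $\ell=\pi i\sum k_xx$ be as in (\ref{simeq}).

The surface of the cube has no boundary, so $\partial_z(d\cL)=0$ for all
$z\notin P$ by Theorem~\ref{th:var}. Thus the $k_x$ over each $z\notin P$
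add up to zero, and these points contribute to $\ell$ an element of
$\pi i\Gamma$. We conclude that
\begin{equation}\label{inM}
d\cL\in M.
\end{equation}
So $d\cL$ is a 3-cocycle on the box with values in $M$. The box is
contractible, hence $d\cL$ is the coboundary of a 2-cochain with values in
$M$. Subtracting this cochain from $\cL$ is a change of branch that does
not affect (\ref{var}), and it yields (\ref{closure}).

Under a deformation, the discrepancies of the coefficients in (\ref{var})
vary continuously in $2\pi i\Z$, so they remain zero. Then (\ref{inM})
continues to hold. Since $M$ is countable, the continuous function $d\cL$
remains zero as well. $\Box$

\medskip
Differentiating (\ref{var}) along a family of solutions shows that the
2-forms $\sum_p\delta\log\mu_p\wedge\delta p$ on the edges add up to zero
around each square. This is the conservation law of the symplectic form in
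separated variables.

\section{Euler--Lagrange equations and zero curvature}\label{sect:conv}

Fix the type of some generic solution. We call a configuration of fields
{\em admissible} if the products (\ref{fields}) are balanced and the
$p_{v,k}$ are pairwise incongruent and do not lie over $P$. The zeros
belonging to one node are regarded as unordered.

The branch-independent form of the Euler--Lagrange equations is
$\exp(\partial S_\Sigma/\partial p)=1$, for all $\Sigma$ and all $p$ not
on $\partial\Sigma$. Formula (\ref{dLT}) holds for all admissible fields,
and any two squares with a common edge form a quad-surface. So these
equations read as follows.
\begin{itemize}
\item[(E1)] Relation (\ref{hex}) holds at each moving zero of an interior
node of a triangle.
\item[(E2)] For each moving zero $p$ on an edge or a diagonal, formulas
(\ref{mu3}) give the same value $\mu_p$ for all triangles containing that
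side.
\end{itemize}

\begin{theorem}\label{th:conv}
{\rm(a)} Suppose that admissible fields satisfy {\rm(E1)} in both
triangles of a square, and {\rm(E2)} on its diagonal. Then the $\tau_v$ on
this square are the mixed minors of four frames that are holomorphic and
invertible on $\cC\setminus P$. The matrices (\ref{LfromA}) therefore solve
(\ref{zc}) on the square and have no singularities in $\cC\setminus P$.

{\rm(b)} In the rational case, passing to the minors is a bijection from
the generic solutions of the given type onto the admissible solutions of
{\rm(E1), (E2)}. All these solutions have the same elementary divisors of
$L_i(n)$ at the points of $P$.
\end{theorem}

The proof requires two lemmas. A {\em flag} is an element of $GL_N(K)$
modulo right multiplication by upper unitriangular matrices. Mixed minors
depend only on flags.

Let $A,B$ be flags whose minors $\tau_{k,N-k}$ are non-zero. There is a
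unique representative $\beta(A,B)=(b_1,\dots,b_N)$ of $A$ with $b_k$ in
the span of $B_1,\dots,B_{N-k+1}$. One has
\begin{equation}\label{beta}
\beta(B,A)=(s_Nb_N,\dots,s_1b_1),\qquad
s_k=\pm\frac{\tau_{k-1,N-k+1}}{\tau_{k,N-k}},
\end{equation}
with signs depending only on $k$ and $N$. Hence the pair is determined by
its minors up to a unique element of $SL_N(K)$.

Let $\cO_z\subset K$ be the local ring of a point $z$, with a local
parameter $t$. In the rational case we allow $z=\infty$. An
$\cO_z$-submodule $E\subset K^N$ is {\em adapted} to a flag if it has a
basis that represents this flag.

\begin{lemma}\label{lem:rec}
{\rm(a)} Arbitrary non-zero functions $\tau_{abc}\in K$ are the mixed
minors of a triple of flags, which is unique up to $SL_N(K)$. The same is
true with $\C$ in place of $K$.

{\rm(b)} Suppose that all $\tau_{abc}$ are units of $\cO_z$, except
possibly one, which has a simple zero and does not belong to a vertex. If
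it belongs to an interior node, assume (\ref{hex}) at $z$. Then there is a
module adapted to all three flags.

{\rm(c)} Let $E$ be adapted to $A$ and $B$. If all minors of this pair are
units, then $E$ is spanned by $\beta(A,B)$. If $\tau_{ab}$ with $a,b>0$
has a simple zero and the others are units, then $E$ is determined by the
number $\mu$ for which (\ref{mu}) holds in $E/tE$.
\end{lemma}
\noindent{\bf Proof.} (a) Construct $A$ and $B$ from (\ref{beta}), and
write $C$ in the basis $\beta(A,B)$. Then
$\tau_{abc}=\pm\tau_{N-b,b,0}\,D_{a,c}$, where $D_{a,c}$ is the minor of
$C$ in the rows $a+1,\dots,a+c$ and the first $c$ columns. We put
$D_{a,0}=1$.

Suppose that the first $c$ columns are known. Since $D_{0,c}\neq0$, we can
normalize the first $c$ entries of $C_{c+1}$ to be zero. The linear map
\begin{equation}\label{tri}
(\text{the last $N-c$ entries of }C_{c+1})\ \longmapsto\
(D_{0,c+1},\dots,D_{N-c-1,c+1})
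\end{equation}
is triangular, with diagonal entries $D_{0,c},\dots,D_{N-c-1,c}$. So
$C_{c+1}$ exists and is unique.

(b) If the exceptional node lies on a side, rename the flags so that this
side is $AC$. We show that the matrix $C$ constructed in (a) has entries
in $\cO_z$. Its determinant is a unit, so the span of $\beta(A,B)$ is then
the required module.

The minors $D_{N-c,c}$ of the side $AC$ are not among the diagonal entries
of (\ref{tri}). Therefore (\ref{tri}) is invertible over $\cO_z$, unless
the exceptional node is an interior node $(a,b,c)$ with this value of $c$.
In that case the determinant of (\ref{tri}) has a simple zero. The image
of $\cO_z^{N-c}$ then consists of all vectors whose value at $z$ lies in a
certain hyperplane. Relation (\ref{hex}) is a non-trivial linear equation
for $D_{a-1,c+1}(z)$ and $D_{a,c+1}(z)$. By Lemma~\ref{lem:hex}(a) it
holds on the image, so it is the equation of this hyperplane. The
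prescribed minors thus lie in the image.

(c) Suppose that $\tau_{k,N-k}$ is a unit. Then the first $k$ vectors of a
basis of $E$ representing $A$, together with the first $N-k$ vectors of
one representing $B$, form a basis of $E$. So $E$ is the direct sum of its
intersections with the spans of $b_1,\dots,b_k$ and of
$b_{k+1},\dots,b_N$. Moreover, $b_1\wedge\dots\wedge b_k$ is primitive in
$\bigwedge^kE$ for every $k$. This proves the first claim.

In the second case, the same argument shows that $E$ is the direct sum of
the $\cO_zb_k$, $k\neq a,a+1$, and of a module $E'$ of rank two. The
latter contains $b_a$ and $s_{a+1}b_{a+1}$, and $\bigwedge^2E'$ is
generated by $b_a\wedge b_{a+1}$. Relation (\ref{mu}) says that
$(s_{a+1}b_{a+1}+(-1)^b\mu b_a)/t$ belongs to $E'$. Since $s_{a+1}$ has a
simple zero, this vector and $b_a$ form a basis of $E'$. $\Box$

\begin{lemma}\label{lem:snake}
Let three flags have non-zero minors. Then $\beta(A,B)$ is transformed
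into $\beta(A,C)$ by elementary column operations whose coefficients are,
up to sign, the rhombus ratios
\[
\rho_{abc}=\frac{\tau_{a+2,b,c}\,\tau_{a,b+1,c+1}}
{\tau_{a+1,b+1,c}\,\tau_{a+1,b,c+1}},\qquad a+b+c=N-2.
\]
A representative of $A$ satisfies the transversality condition
{\rm(G3)} at $z$ if and only if it spans the same $\cO_z$-module as
$\beta(A,B)$ and all $\rho_{abc}$ belong to $\cO_z$.
\end{lemma}
\noindent{\bf Proof.} Let $U_{bc}$ be the span of
$B_1,\dots,B_b,C_1,\dots,C_c$. A monotone path in the $(b,c)$-plane from
the origin to the line $b+c=N-1$ defines a chain $U$ of such subspaces.
The chain is transversal to $A$, so it defines a representative
$\beta(A,U)$ of $A$ as before.

The path along the $b$-axis is transformed into the path along the
$c$-axis by moves, each of which replaces one space $U_{b+1,c}$ by
$U_{b,c+1}$. There is one move for each $(b,c)$ with $b+c\le N-2$. Put
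$a=N-2-b-c$. The move changes only the column with number $a+2$, adding to
it a multiple of the column with number $a+1$.

To find the coefficient, pass to the two-dimensional quotient by $U_{bc}$
and $A_1,\dots,A_a$. There the two columns form a basis $u,u'$, where $u'$
is proportional to $B_{b+1}$, and $u'+\rho u$ must be proportional to
$C_{c+1}$. This gives
\[
\rho=\frac{\det(C_{c+1},B_{b+1})\det(u,u')}
{\det(u,B_{b+1})\det(u,C_{c+1})}=\pm\rho_{abc}.
\]

Finally, a chain $U$, expressed in a given representative of $A$, is
transversal to the coordinate flag at $z$ exactly when $\beta(A,U)$
differs from this representative by a matrix that is regular at $z$. Every
space $U_{bc}$ occurs in one of the chains used above. The last claim
follows. $\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{th:conv}.} By Lemma~\ref{lem:rec}(a),
each triangle carries a space $K^N$ with three flags. Each side carries a
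space with two flags, and this space is canonically identified with the
space of every triangle containing the side.

Let $z\notin P$. By (E1) and Lemma~\ref{lem:rec}(b), each triangle has an
$\cO_z$-module adapted to its three flags. If $z$ is a moving zero on a
side, the number $\mu$ of this module is given by (\ref{mu3}). By (E2) and
Lemma~\ref{lem:rec}(c), all triangles containing a side $e$ therefore
induce the same module $E_z(e)$.

(a) Glue the two triangles along the diagonal $e$. The modules $E_z(e)$
form a vector bundle on the affine curve $\cC\setminus P$. Each of the
four flags defines a filtration of this bundle with trivialized quotients
of rank one. Since $H^1(\cC\setminus P,\cO)=0$, each flag is represented
by a global basis of the bundle. An element of $SL_N(K)$ turns the first
basis into $\mathrm{diag}(\tau_n,1,\dots,1)$, where $\tau_n$ is the
function at the first vertex. All four bases then become matrices that are
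holomorphic and invertible outside $P$.

(b) By Theorem~\ref{th:var}, the minors of a generic solution satisfy (E1)
and (E2). We construct the inverse map.

Let $e$ be a side with ends $n,n'$ and flags $A,B$. Put
$E_z(e,n)=E_z(e)$ for $z\notin P$, including $z=\infty$. For $z\in P$, let
$E_z(e,n)$ be the span of $\beta(A,B)$. These modules form a bundle on
$\C\mathbb P^1$, filtered by $A$ with trivialized quotients. Since
$H^1(\C\mathbb P^1,\cO)=0$, the flag $A$ is represented by a global basis,
unique up to a constant unitriangular factor.

At $\infty$, the minors of the pair coincide with those of $G(n),G(n')$.
So there is a unique identification of the fiber with $\C^N$ that sends
the two flags to those of $G(n)$ and $G(n')$. Let $A(e,n)$ be the unique
global basis representing $A$ whose value at $\infty$ is $G(n)$. Define
the matrix of the side $e$ by (\ref{LfromA}), using $A(e,n)$ and
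$A(e,n')$. It is holomorphic and invertible outside $P$, and it equals $I$
at $\infty$.

Now let $e,e'$ be two sides of a triangle with the common end $n$. We
claim that $A(e,n)=A(e',n)$. Outside $P$, the modules $E_z(e,n)$ and
$E_z(e',n)$ agree by construction. At the points of $P$, the orders of the
rhombus ratios depend only on the type, and they are non-negative by (G3)
and Lemma~\ref{lem:snake}. So the modules agree there as well. The two
identifications at $\infty$ agree by Lemma~\ref{lem:rec}(a) over $\C$.
This proves the claim.

It follows that the matrix of the diagonal equals the product of the
matrices of the two other sides, in both triangles of each square. This is
(\ref{zc}).

On each triangle, the frames $\Psi(n)^{-1}G(n)$ of the solution just
obtained differ from the constructed ones by a common left factor. By
(\ref{LfromA}) and induction from the origin,
$\det\big(\Psi(n)^{-1}G(n)\big)=\tau_n$, so this factor has determinant
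one. Hence the solution has the prescribed minors. It satisfies (G1)
because of the values at $\infty$, (G2) by admissibility, and (G3) by
Lemma~\ref{lem:snake}.

Conversely, the frames of any generic solution with these minors have all
the properties that characterize the $A(e,n)$. This follows from
Lemma~\ref{lem:rec}(c) outside $P$, from Lemma~\ref{lem:snake} at the
points of $P$, and from the normalization at $\infty$. So the solution is
unique.

Finally, at a point of $P$ the matrix $L_i(n)$ differs from
$\beta(B,A)^{-1}\beta(A,B)$ by regular invertible factors on both sides.
By (\ref{beta}), its elementary divisors are given by the orders of the
$s_k$, which depend only on the type. $\Box$

\section{Appendix: equation Q4}

We show that the one-quad relation of \cite{BS10} for Q4, which is the
classical star-triangle relation (see also \cite{BKS}), is an instance of
Lemma~\ref{lem:St}(b). The relation itself is not new.

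Let the vertices of the quadrilateral carry the fields
$\wp(X),\wp(Y_1),\wp(Y_2),\wp(Y_3)$, with $Y_3$ opposite to $X$. Put
$(\gamma_1,\gamma_2,\gamma_3)=(\alpha,-\beta,\beta-\alpha)$, so that
$\gamma_1+\gamma_2+\gamma_3=0$. The three-leg form of Q4 \cite{ABS} reads
$\Pi(X)=\Pi(-X)$, where
\[
\Pi(\l)=\prod_{k=1}^3\sigma(\l+Y_k+\gamma_k)\,\sigma(\l-Y_k+\gamma_k).
\]
For generic data, $f(\l)=\Pi(-\l)/\Pi(\l)$ is an elliptic function of
order six. Its zeros form the set $Z=\{\gamma_k\pm Y_k\}$, and its poles
form $-Z$. On a solution, the zeros of $1-f$ are $\pm X$ and the points of
$H=\{0,\omega_1,\omega_2,\omega_3\}$, where the half-periods $\omega_k$
add up to zero.

Below, $\equiv$ denotes equality modulo $\pi i$ times integer combinations
of $X$, the $Y_k$, the $\gamma_k$ and the half-periods.
Lemma~\ref{lem:St}(b) and the relation $F(-z)\equiv-F(z)$ give
\[
\sum_{x\in Z}\ \sum_{y\in H\cup\{\pm X\}}\big[F(x-y)+F(x+y)\big]
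-\sum_{x,x'\in Z}F(x+x')\equiv0.
\]
By the duplication formula, $\prod_{y\in H}\sigma(z\pm y)$ is a constant
multiple of $\sigma(2z)$ for either sign. Therefore
$\sum_{y\in H}[F(x-y)+F(x+y)]$ equals $F(2x)$ plus a constant multiple of
$x$, up to the above ambiguity. Since $\sum_{x\in Z}x=0$, the terms with
$y\in H$ cancel the terms with $x=x'$. Put
\[
\Lambda(X,Y;\gamma)=\sum_{\pm,\pm}F(\gamma\pm X\pm Y)-\tfrac12F(2\gamma).
\]
Its derivative with respect to $X$ is the leg function of Q4. The
remaining terms combine into
\begin{multline*}
2\Big[\Lambda(X,Y_1;\gamma_1)+\Lambda(X,Y_2;\gamma_2)
+\Lambda(X,Y_3;\gamma_3)\\
+\Lambda(Y_2,Y_3;\gamma_1)+\Lambda(Y_3,Y_1;\gamma_2)
+\Lambda(Y_1,Y_2;\gamma_3)\Big]\equiv0.
\end{multline*}
Up to the choice of branches, this is Theorem~1 of \cite{BS10} for Q4,
with the normalizing constant made explicit.

\end{document}
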